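\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title{On Stable Strong Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong factorization conjecture predicts that birational smooth projective varieties $X$ and $Y$ have a common iterated blowup. It is known up to dimension three. This article proves a stable form in every dimension: $X\times S$ and $Y\times S$ have a common iterated blowup for a suitable smooth projective $S$, which is toric if $X$ and $Y$ are. The dimension need not go up, because the product can be replaced by a transverse fiber product over $\PP^n$. For varieties built from a point by projective bundles and blowups, no $S$ is needed. The birational maps that we factor differ from the given ones, so the conjecture itself is not settled.
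\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero. A {\em blowup sequence} $Z\to X$ is a composition of blowups of smooth varieties along smooth centers, and $Z$ is then an {\em iterated blowup} of $X$. A {\em strong factorization} of a birational map $\phi\colon X\rat Y$ is a pair of blowup sequences $X\leftarrow Z\to Y$ that induces $\phi$.

\begin{conjecture}[Hironaka, Oda]\label{conj-main}
Every birational map between smooth projective varieties has a strong factorization. Any two nonsingular fans with the same support have a common refinement by smooth star subdivisions.
\end{conjecture}

Weak factorization, where blowups and blowdowns may alternate, is a theorem both for fans \cite{W1, Morelli, AMR} and for varieties \cite{AKMW, W2}. Karu \cite{Karu} proved the toric conjecture along a valuation. Da Silva and Karu \cite{DK} proposed an algorithm that moves blowups past blowdowns, and proved its finiteness in special cases. Adiprasito and Pak \cite{AP} solved the toric problem in all dimensions when weighted blowups and singular varieties are allowed. With smooth blowups only, the conjecture was recently proved in dimension $3$ by Tschinkel and Zhang \cite{TZ}.

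In this article we allow any dimension and use only smooth blowups of smooth varieties. We do not prove Conjecture~\ref{conj-main}. We show instead that a common iterated blowup exists after a base change, provided that the birational map may be twisted by an automorphism of finite order. The simplest base change is a product.

\begin{theorem}\label{thm-product}
\begin{enumerate}
\item[(a)] Let $Y_1,\dots,Y_r$ be smooth projective varieties birational to each other. There is a smooth projective variety $S$, birational to a power of $Y_1$, such that $Y_1\times S,\dots,Y_r\times S$ have a common iterated blowup.
\item[(b)] Let $\Delta$ and $\Delta'$ be nonsingular fans with the same support. There is a nonsingular fan $\Gamma$, supported on a power of $|\Delta|$, such that $\Delta\times\Gamma$ and $\Gamma\times\Delta'$ have a common refinement by smooth star subdivisions.
\end{enumerate}
\end{theorem}

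The proof is short, but the dimension of $S$ grows with the length of a weak factorization. Our main result avoids this growth by taking the product over a projective space. For a variety $S$ over $\PP^d$ we write $X_S=X\times_{\PP^d}S$, and $\phi_S$ for the pullback of $\phi$.

\begin{theorem}\label{thm-main}
Let $\phi\colon X\rat Y$ be a birational map of smooth projective $n$-folds that commutes with surjective morphisms $X\to\PP^d$ and $Y\to\PP^d$. For every large prime $p$ there exist
\begin{enumerate}
\item a smooth projective $S$, possibly disconnected, of dimension $d+(p-1)(n-d)$,
\item a morphism $S\to\PP^d$, surjective on each component and transverse to the morphisms from $X$ and $Y$, and
\item a birational automorphism $\tau$ of $X_S$ with $\tau^p=\id$, covering an element $g\in\PGL_{d+1}$,
\end{enumerate}
such that $\phi_S\circ\tau\colon X_S\rat Y_S$ has a strong factorization. If $X\to \PP^d$ is birational, so is $S\to\PP^d$. Over $\CC$, the element $g$ can be chosen in any given neighborhood of the identity once $p$ is large enough.
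\end{theorem}

The theorem applies with $d=n$ to every birational map, after a preliminary blowup sequence on each side. Indeed, choose a dominant rational map $X\rat\PP^n$ and resolve its indeterminacy on $X$ and on $Y$. Then $X_S$ and $Y_S$ are again smooth of dimension $n$. If $X$ is rational, we may choose the map to $\PP^n$ birational. In that case $X_S\to X$ and $Y_S\to Y$ are birational, and the map we factor is $\phi$ composed with a linear transformation, which over $\CC$ is arbitrarily close to the identity.

For a large class of rational varieties no base change is necessary. Call a variety a {\em tower} if it is obtained from a point by forming projective bundles and smooth blowups, in any order. Examples are Bott--Samelson varieties, the moduli spaces $\overline{M}_{0,n}$, wonderful models of projective subspace arrangements, and all their iterated blowups.

\begin{theorem}\label{thm-towers}
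Any finite collection of $n$-dimensional towers has a common iterated blowup, which is also an iterated blowup of $\PP^n$.
\end{theorem}

All three proofs avoid moving a blowup past a blowdown whose center it meets badly. We place the two centers in general position, where the operations commute. For Theorems~\ref{thm-product} and \ref{thm-main} each step of a weak factorization is performed in its own factor, and a cyclic shift returns the factors to their places. Over $\PP^d$ the factors must then be translates by the powers of a single element $g$. Kleiman's transversality theorem does not cover such dependent translates, and Proposition~\ref{prop-cyclic} supplies what is needed.

{\bf Sources of the ideas.} The shift is a finite version of the Eilenberg swindle. A similar device produces catalysts in quantum information theory \cite{DFLY}. The general position arguments follow Kleiman \cite{Kleiman}, and the cyclic version also uses Chebotar\"ev's theorem on roots of unity.

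\section{The shift construction}

\subsection{Weak factorization}

We use the following form of the weak factorization theorem.

\begin{theorem}[{\cite[Theorem 0.1.1]{AKMW}}]\label{thm-weak}
A birational map $\phi\colon X\rat Y$ of smooth projective varieties factors as
\[ X=X_0\rat X_1\rat\cdots\rat X_m=Y, \]
where each $X_i$ is smooth and projective, and each step or its inverse is the blowup of a smooth center. For each $i$, at least one of the induced maps $X_i\rat X$ and $X_i\rat Y$ is a morphism.
\end{theorem}

Likewise, two nonsingular fans with the same support are joined by a chain of smooth star subdivisions and their inverses \cite{W1, Morelli, AMR}.

Given a chain as in the theorem, we write $C_i$ for the center of the $i$th step and $Z_i$ for the blown-up member of the pair $X_{i-1},X_i$. Of the two morphisms
\begin{equation}\label{eq-roof}
X_{i-1}\longleftarrow Z_i\longrightarrow X_i ,
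\end{equation}
one is the identity and the other is the blowup of $C_i$. Centers always have pure positive codimension, but they may be disconnected or empty.

\subsection{Transversality}

In this subsection varieties are smooth and quasi-projective, and need not be connected. Let $C\subset X$ be a smooth center of codimension $c$. A morphism $f\colon V\to X$ is {\em transverse to $C$} if the scheme $f^{-1}(C)$ is empty or smooth of codimension $c$.

\begin{lemma}\label{lem-basechange}
If $f$ is transverse to $C$, then $V\times_X\Bl_CX=\Bl_{f^{-1}(C)}V$.
\end{lemma}

\begin{proof}
Locally $C$ is defined by functions $u_1,\dots,u_c$ with independent differentials, and its blowup is defined in $X\times\PP^{c-1}$ by the equations $u_at_b=u_bt_a$. The functions $f^*u_a$ have independent differentials along $f^{-1}(C)$. The pulled back equations therefore define the blowup of $f^{-1}(C)$.
\end{proof}

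Let $P=\PP^d$. A finite family of morphisms $f_i\colon V_i\to P$ is {\em transverse} if, whenever points $v_i\in V_i$ have a common image $x$, the map
\begin{equation}\label{eq-transverse}
T_xP\longrightarrow\bigoplus_i T_xP/\im (df_i)_{v_i}
\end{equation}
is surjective. This says that $\prod f_i$ is transverse to the small diagonal. The fiber product of the $V_i$ over $P$ is then empty or smooth of dimension $d+\sum(\dim V_i-d)$. An index $i$ for which $f_i$ is smooth at $v_i$ contributes nothing to \eqref{eq-transverse}.

\begin{lemma}\label{lem-fiberproduct}
Let $V_i$ be finitely many varieties over $P$, and let $V_i'\to V_i$ be the blowup of a smooth center $D_i$. Assume that every family obtained by choosing one of $V_i,V_i',D_i$ for each $i$ is transverse. Then the map from the fiber product of the $V_i'$ to the fiber product of the $V_i$ is a blowup sequence.
\end{lemma}

\begin{proof}
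We replace $V_i$ by $V_i'$ for one index at a time. Let $W$ be the fiber product just before the $i$th replacement. The inverse image of $D_i$ in $W$ is the fiber product with $D_i$ in place of $V_i$. Both are smooth, and the dimension formula shows that $W\to V_i$ is transverse to $D_i$. Now apply Lemma~\ref{lem-basechange}.
\end{proof}

\subsection{Products}

When $d=0$ every family is transverse, and the last lemma says that a product of smooth blowups is a blowup sequence.

\begin{proof}[Proof of Theorem~\ref{thm-product}]
(a) Concatenate weak factorizations to get a chain $X_0,\dots,X_m$ that passes through $Y_1,\dots,Y_r$. Set
\[ S=X_0\times\cdots\times X_{m-1},\qquad Z=X_0\times Z_1\times\cdots\times Z_m .\]
Fix $0\le j\le m$. Use the right arrow of \eqref{eq-roof} for $i\le j$ and the left arrow for $i>j$. By Lemma~\ref{lem-fiberproduct} this gives a blowup sequence
\[ Z\longrightarrow (X_0\times\cdots\times X_j)\times(X_j\times\cdots\times X_{m-1})\cong X_j\times S .\]
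Neither $S$ nor $Z$ depends on $j$.

(b) Let $\Delta=\Delta_0,\dots,\Delta_m=\Delta'$ be a weak factorization, and let $\Sigma_i$ be the finer of $\Delta_{i-1}$ and $\Delta_i$. Put $\Gamma=\Delta_1\times\cdots\times\Delta_{m-1}$. A smooth star subdivision of one factor is a smooth star subdivision of a product fan. Hence $\Sigma_1\times\cdots\times\Sigma_m$ is obtained by smooth star subdivisions from both
\[ \Delta_0\times\cdots\times\Delta_{m-1}=\Delta\times\Gamma
\quad\text{and}\quad
\Delta_1\times\cdots\times\Delta_m=\Gamma\times\Delta'. \qedhere\]
\end{proof}

In part (b) the total number of subdivisions equals the length of the weak factorization. The example of \cite{DK} with $40$ star assemblies followed by $40$ star subdivisions thus needs $80$ subdivisions after stabilizing. The algorithm of that paper uses hundreds of thousands for the original pair of fans.

\section{Factorization without raising the dimension}

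\subsection{General position for a cyclic group}

Let $P=\PP^d$ and $G=\PGL_{d+1}$. Fix a prime $p>d$ and a primitive $p$th root of unity $\zeta$, and put
\[ g_0=\operatorname{diag}(1,\zeta,\dots,\zeta^d)\in G .\]
Chebotar\"ev's theorem states that every minor of the matrix $(\zeta^{ij})_{i,j\in\ZZ/p}$ is nonzero; see \cite{Tao} for a proof.

\begin{proposition}\label{prop-cyclic}
Let $\mathcal F$ be a finite set of morphisms from smooth quasi-projective varieties to $P$. Let $h\in G$ be general and let $g=hg_0h^{-1}$. Then for every subset $I\subset\ZZ/p$ and every choice of $f_i\in\mathcal F$, $i\in I$, the family $(g^i\circ f_i)_{i\in I}$ is transverse.
\end{proposition}

\begin{proof}
By generic smoothness there is a proper closed subset $B\subset P$ such that all members of $\mathcal F$ are smooth over $P\setminus B$.

Let $O\subset P$ be an orbit of the diagonal torus, of dimension $e$. It consists of the points whose nonzero coordinates are indexed by a fixed set $J$ of size $e+1$. For $K\subset\ZZ/p$ with $|K|\le e+1$, consider
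\[ \mu_K\colon G\times O\to P^K,\qquad (h,y)\mapsto (hg_0^{-i}y)_{i\in K}. \]
By Chebotar\"ev's theorem the matrix $(\zeta^{-ij}y_j)_{i\in K,\,j\in J}$ has rank $|K|$. So for every $y\in O$ the points $g_0^{-i}y$, $i\in K$, are linearly independent. The linearly independent tuples form an open $G$-orbit in $P^K$, and therefore $\mu_K$ is smooth. Note that for $x=hy$ we have $\mu_K(h,y)=(g^{-i}x)_{i\in K}$. We use this smoothness twice.

First let $|K|=e+1$. Then $\mu_K^{-1}(B^K)$ has codimension at least $e+1$ in $G\times O$, so it does not dominate $G$. For general $h$ we conclude:
\begin{enumerate}
\item[$(*)$] If $x\in hO$, then $g^{-i}x\in B$ for at most $e$ indices $i\in\ZZ/p$.
\end{enumerate}

Next let $|K|\le e$. Choose $f_i\colon V_i\to P$ in $\mathcal F$ for $i\in K$, and put $f=\prod f_i$. The fiber product
\[ R=(G\times O)\times_{P^K}\prod_{i\in K}V_i \]
is smooth, so $R\to G$ is smooth over a general $h$. Take a point $(h,y,v)$ of $R$ over such an $h$, and a tangent vector $\xi$ to $P^K$ at $f(v)$. Write $\xi=d\mu_K(a,b)$, and lift $a$ to a tangent vector $(a,b',w)$ of $R$. Then
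\[ \xi=d\mu_K(0,b-b')+df(w). \]
Thus $T_yO$ surjects onto the cokernel of $df$. Applying $g^i$ in the $i$th factor, we conclude:
\begin{enumerate}
\item[$(**)$] For the family $(g^i\circ f_i)_{i\in K}$, the map \eqref{eq-transverse} is surjective at all points over $hO$.
\end{enumerate}

There are finitely many choices of $O$, $K$ and $f_i$, so a general $h$ satisfies $(*)$ and $(**)$ for all of them. Now take any family $(g^i\circ f_i)_{i\in I}$ and points $v_i$ with common image $x$. Then $x\in hO$ for some orbit $O$. By $(*)$ the set
\[ K=\{i\in I : f_i(v_i)=g^{-i}x\in B\} \]
has at most $\dim O$ elements. The indices outside $K$ contribute nothing to \eqref{eq-transverse}, and so this map is surjective by $(**)$.
\end{proof}

\subsection{The shift over a projective space}

If $f\colon V\to P$ is a variety over $P$, we write $g^iV$ for the same variety with structure morphism $g^i\circ f$. In this subsection $\prod$ denotes the fiber product over $P$.

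\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take a weak factorization $X_0,\dots,X_m$ of $\phi$. By Theorem~\ref{thm-weak} each $X_i$ maps to $X$ or to $Y$, so the whole chain lies over $P$, and each $X_i$ surjects onto $P$. Let $p>\max(m,d)$ be prime. Extend the chain by identity maps, so that $X_p=Y$.

Choose a proper closed subset $B\subset P$ outside which all $X_i\to P$ are smooth. Divide the inverse image of $B$ in each $X_i$ into smooth locally closed strata; these have dimension less than $n$. Let $\mathcal F$ consist of the morphisms to $P$ from the $X_i$, from the centers $C_i$, and from these strata. Choose $g$ as in Proposition~\ref{prop-cyclic}, and define
\[ S=\prod_{i=1}^{p-1}g^iX_i,\qquad Z=\prod_{i=1}^{p}g^{i-1}Z_i .\]

By the proposition, $S$ is smooth of pure dimension $d+(p-1)(n-d)$. The varieties $X_S$ and $Y_S$ are also smooth of the expected dimension, so $S\to P$ is transverse to $X\to P$ and to $Y\to P$. Replacing $X_i$ by one of its strata lowers the dimension of the fiber product. Hence no component of $S$ lies over $\bigcup g^iB$. Outside this set $S\to P$ is smooth, so every component of $S$ surjects onto $P$. If $X\to P$ is birational, then $S\to P$ is an isomorphism outside $\bigcup g^iB$, and so $S$ is irreducible and birational to $P$.

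Apply Lemma~\ref{lem-fiberproduct} to the left arrows of \eqref{eq-roof}, and then to the right arrows. We get two blowup sequences
\[ X_S=\prod_{i=0}^{p-1}g^iX_i\ \longleftarrow\ Z\ \longrightarrow\ \prod_{i=1}^{p}g^{i-1}X_i .\]
Composing all structure morphisms with $g$ does not change a fiber product as a variety. Since $g^p=1$, the variety on the right is therefore isomorphic to
\[ \prod_{i=1}^{p}g^{i}X_i=S\times_P g^pY=Y_S .\]
This gives a strong factorization of a birational map $\Phi\colon X_S\rat Y_S$ that covers $g$.

It remains to identify $\Phi$. By Lemma~\ref{lem-fiberproduct}, replacing one factor $g^iX_j$ by $g^iX_{j\pm1}$ changes a fiber product by a smooth blowup or blowdown. In this way $X_S$ and $Y_S$ are both identified birationally with $\prod_{i\in\ZZ/p}g^iX$. Under these identifications $\phi_S$ is the identity and $\Phi$ is the shift
\[ \tau(x_0,x_1,\dots,x_{p-1})=(x_{p-1},x_0,\dots,x_{p-2}). \]
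Thus $\Phi=\phi_S\circ\tau$ and $\tau^p=\id$.

Over $\CC$, take $\zeta=e^{2\pi \sqrt{-1}/p}$, so that $g_0$ tends to the identity as $p$ grows. The admissible $h$ contain a dense Zariski open subset of $G$, so we may choose $h$ in a compact neighborhood of the identity that does not depend on $p$. Then $g$ also tends to the identity.
\end{proof}

\section{Towers}

We now prove Theorem~\ref{thm-towers}. The letter $V$ always denotes a smooth quasi-projective variety, possibly disconnected and with components of different dimensions.

\subsection{Movable centers}

Consider a blowup sequence $Z=Z^{(l)}\to\cdots\to Z^{(0)}=X$ with centers $D^{(b)}\subset Z^{(b)}$. We say that it is {\em transverse} to $f\colon V\to X$ if, successively for $b=0,\dots,l-1$, the morphism $V\times_XZ^{(b)}\to Z^{(b)}$ is transverse to $D^{(b)}$. By Lemma~\ref{lem-basechange} each of these fiber products is then smooth, and $V\times_XZ\to V$ is a blowup sequence.

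\begin{lemma}\label{lem-square}
Let $X'\to X$ be a blowup sequence and $f\colon V\to X'$ a morphism. Let $W$ be the disjoint union of $V$ and of all varieties and centers occurring in the sequence. If a blowup sequence $Z\to X$ is transverse to $W\to X$, then both projections of $X'\times_XZ$ are blowup sequences, and the projection to $X'$ is transverse to $f$.
\end{lemma}

\begin{proof}
The projection to $X'$ is a blowup sequence because $X'$ is a part of $W$. Its centers are the inverse images of the $D^{(b)}$. These have the same codimensions as the smooth inverse images of the $D^{(b)}$ in $V\times_XZ^{(b)}$, which proves transversality to $f$.

Now let $C\subset X''$ be a center in the sequence $X'\to X$. Then $C\times_XZ$ and $X''\times_XZ$ are iterated blowups of $C$ and $X''$. They are smooth, of dimensions $\dim C$ and $\dim X''$, so $X''\times_XZ\to X''$ is transverse to $C$. By Lemma~\ref{lem-basechange}, every step of $X'\to X$ pulls back to a smooth blowup over $Z$.
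\end{proof}

For smooth projective $X$ and $Y$, write $X\succ Y$ if for every $f\colon V\to X$ there is a blowup sequence $Z\to X$, transverse to $f$, such that $Z$ is an iterated blowup of $Y$. We call an $n$-fold $X$ {\em movable} if $X\succ\PP^n$.

\begin{lemma}\label{lem-rules}
\begin{enumerate}
\item[(a)] If $X'$ is an iterated blowup of $X$, then $X'\succ X$.
\item[(b)] If $X\succ Y$ and $Y\succ Y'$, then $X\succ Y'$.
\item[(c)] If $X$ is homogeneous and has a common iterated blowup with $Y$, then $X\succ Y$.
\item[(d)] If $X$ is movable, so is $X\times\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the empty blowup sequence of $X'$.

For (b), given $f\colon V\to X$, choose $X\leftarrow Z\to Y$ with the left arrow transverse to $f$. Form $W$ as in Lemma~\ref{lem-square} for the sequence $Z\to Y$ and the morphism $V\times_XZ\to Z$. Choose $Y\leftarrow Z'\to Y'$ with the left arrow transverse to $W\to Y$. By that lemma, $Z\times_YZ'$ has the required properties.

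For (c), let $X\leftarrow Z\to Y$ be a common iterated blowup, and compose the left arrow with a general element of the group acting on $X$. By Kleiman's theorem \cite[Theorem 2]{Kleiman}, all $V\times_XZ^{(b)}$ and $V\times_XD^{(b)}$ are then empty or smooth of the expected dimension. This is transversality to $f$.

For (d), taking the product of a blowup sequence with $\PP^1$ shows that $X\times\PP^1\succ\PP^n\times\PP^1$. By (b) and (c) it suffices to find one common iterated blowup of $\PP^n\times\PP^1$ and $\PP^{n+1}$. We may assume $n\geq 1$. Take the graph of
\[ (x_0:\cdots:x_{n+1})\mapsto\bigl((x_0:\cdots:x_n),(x_n:x_{n+1})\bigr). \]
It is the blowup of $\PP^{n+1}$ along a point and a disjoint linear subspace of codimension $2$. The inverse map sends $(y,(s:t))$ to $(sy_0:\cdots:sy_n:ty_n)$, so the graph is also the blowup of $\PP^n\times\PP^1$ along $s=y_n=0$.
\end{proof}

\subsection{Projective bundles}

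\begin{proposition}\label{prop-bundles}
If $B$ is movable and $E$ is a vector bundle on $B$, then the bundle $X=\PP(E)$ of rank one quotients is movable.
\end{proposition}

\begin{proof}
Let $E$ have rank $r+1$. We use induction on $r$, for all $B$ at once. The case $r=0$ is trivial, so let $r\ge1$. After a twist by a line bundle we may assume that $E$ is globally generated.

Fix $f\colon V\to X$, and choose general sections $s_0,s_1$ of $E$. They induce general sections $\bar s_0,\bar s_1$ of the globally generated line bundle $\cO_X(1)$. Moreover $\sigma=t_0s_0+t_1s_1$ is a general section of the globally generated bundle $E\boxtimes\cO(1)$ on $B\times\PP^1$. By Bertini's theorem the zero schemes
\[ A=\{\bar s_0=\bar s_1=0\}\subset X,\qquad D=\{\sigma=0\}\subset B\times\PP^1 \]
are empty or smooth, of codimensions $2$ and $r+1$. The same holds for their inverse images in $V$ and in $V\times\PP^1$.

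The blowup of $A$ is transverse to $f$, and it is the hypersurface
\[ H=\{t_0\bar s_0+t_1\bar s_1=0\}\subset X\times\PP^1 .\]
The inverse image $\widetilde D$ of $D$ in $X\times\PP^1$ lies in $H$, where it is smooth of codimension $r$. Its inverse image in the hypersurface $V\times_XH\subset V\times\PP^1$ is also smooth of codimension $r$. Therefore
\[ X'=\Bl_{\widetilde D}H\to H\to X \]
is a blowup sequence transverse to $f$.

Let $B'=\Bl_D(B\times\PP^1)$, which is movable by Lemma~\ref{lem-rules}. Dividing $\sigma$ by the equation of the exceptional divisor gives a nowhere vanishing section. It defines a line subbundle of the pullback $E'$ of $E$ to $B'$. Let $Q$ be the quotient, of rank $r$. The blowup of $X\times\PP^1$ along $\widetilde D$ is $\PP(E')$, and $X'$ is the strict transform of $H$ in it. The irreducible subvarieties $X'$ and $\PP(Q)$ of $\PP(E')$ agree over the complement of $D$, so they are equal.

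By induction $X'=\PP(Q)$ is movable. Choose a blowup sequence $Z\to X'$, transverse to $V\times_XX'\to X'$, with $Z$ an iterated blowup of projective space. The composition $Z\to X$ is transverse to $f$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-towers}]
A point is movable. By Lemma~\ref{lem-rules}(a),(b) and Proposition~\ref{prop-bundles}, every tower is movable. So each of the given towers has an iterated blowup $T_j$ that admits a blowup sequence $T_j\to\PP^n$. By Lemma~\ref{lem-rules}(c) we have $\PP^n\succ T_j$.

Suppose that $X'$ is a common iterated blowup of $\PP^n,T_1,\dots,T_{j-1}$. Form $W$ as in Lemma~\ref{lem-square} for $X'\to\PP^n$, with $V$ empty. Choose $Z\to\PP^n$ transverse to $W\to\PP^n$, with $Z$ an iterated blowup of $T_j$. Then $X'\times_{\PP^n}Z$ is a common iterated blowup of $\PP^n,T_1,\dots,T_j$. The theorem follows by induction on $j$.
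\end{proof}

\section{Further directions}

Two things separate the results above from Conjecture~\ref{conj-main}: the twist, and the auxiliary variety $S$.

\subsection{The twist}

Removing the twist is as hard as the conjecture. Suppose that $\phi\times\id_S$ has a strong factorization. All varieties and centers in it map to $S$, and by generic smoothness they are smooth over a dense open subset. By Lemma~\ref{lem-basechange}, the fiber over a general point of $S$ is a strong factorization of $\phi$.

For complex rational varieties, Theorem~\ref{thm-main} makes the twist arbitrarily small. We see no way to pass to the limit. The variety $S$ changes with $g$, and the translated centers cease to be transverse at $g=1$.

\subsection{The auxiliary variety}

One may ask whether $S$ in Theorem~\ref{thm-product}(a) can be a projective space. For rational varieties there is a more specific question: if $\Bl_CX$ is movable, is $X$ movable? A positive answer, combined with weak factorization, would make every smooth projective rational variety movable. Theorem~\ref{thm-towers} would then hold for all of them.

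\end{document}
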